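\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\wk}{\mathrm{w}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\title{The semisaturated spectral radius for complete graphs\\
and the second saturated minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A graph is $K_{r+1}$-semisaturated if every missing edge would complete a new
copy of $K_{r+1}$, and $K_{r+1}$-saturated if it is also $K_{r+1}$-free. Chen and
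Zhang recently proved that, for $r\ge3$, the graph
$S_{n,r}=K_{r-1}\vee(n-r+1)K_1$ is the unique $n$-vertex $K_{r+1}$-saturated
graph of least spectral radius. We show that $K_{r+1}$-freeness is not needed.
For all $r\ge3$ and $n\ge r+1$, the graph $S_{n,r}$ uniquely minimizes the
spectral radius, and the number of walks of each length, among
$K_{r+1}$-semisaturated graphs. The local inequality used by Chen and Zhang
fails in this class when $r\ge4$. We also determine the gap above the minimum.
For fixed $r\ge3$, the second smallest spectral radius of a $K_{r+1}$-saturated
graph is $\rho(S_{n,r})+\gamma_r+o(1)$, where
\[
\gamma_r=2+\min_{0<\sigma<1}
\left(\frac{1-\sigma}{(r-1)\sigma}+\frac{(r-1)\sigma^2}{1-\sigma}\right).
\]
For semisaturated graphs not containing $S_{n,r}$, the corresponding gap is
$1+o(1)$ for every $r\ge4$.
\end{abstract}

\section{Introduction}

Let $F$ be a graph. A graph $G$ is \emph{$F$-semisaturated} if, for every
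non-edge $e$, the graph $G+e$ has a copy of $F$ that uses $e$. If in addition $G$
is $F$-free, then it is \emph{$F$-saturated}. We study how small the adjacency
spectral radius $\rho(G)$ can be in these two classes when $F$ is complete.

Put $S_{n,r}=K_{r-1}\vee(n-r+1)K_1$, where $n\ge r+1$. Erd\H{o}s, Hajnal, and
Moon~\cite{EHM} proved that $S_{n,r}$ is the unique $n$-vertex
$K_{r+1}$-saturated graph with the fewest edges. Their theorem does not require
$K_{r+1}$-freeness: it holds for all $K_{r+1}$-semisaturated graphs.

The spectral problem was raised by Kim, Kim, Kostochka, and O~\cite{KKKO}. They
found the least value of $\sum_v d_G(v)^2$ for $K_{r+1}$-saturated graphs, settled
the case $r=2$, and conjectured that $S_{n,r}$ minimizes $\rho$ for every $r$.
This was confirmed for $r=3$ by Kim, Kostochka, O, Shi, and Wang~\cite{KKOSW},
for $r=4,5$ by Wang and Hou~\cite{WH}, and independently for $r=4$ by Ai, Liu, O,
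and Zhang~\cite{ALOZ}. Chen and Zhang~\cite{CZ} then proved it for all $r\ge3$,
with $S_{n,r}$ as the only extremal graph. They did so by establishing O's local
conjecture, which says that every vertex $v$ of a $K_{r+1}$-saturated graph
satisfies
\begin{equation}\label{eq:local}
\sum_{u\in N_G(v)}d_G(u)\ge(r-2)d_G(v)+(r-1)(n-r+1).
\end{equation}
For saturated graphs without a universal vertex they obtained the stronger bound
\begin{equation}\label{eq:CZ}
\rho(G)\ge\frac{r-2+\sqrt{(r-2)^2+4(r-1)(n-1)}}{2}.
\end{equation}

Two questions remain. The first is whether the spectral theorem, like the edge
theorem, survives without $K_{r+1}$-freeness. The proof in~\cite{CZ} uses that
hypothesis through the theory of $\alpha$-critical graphs, and
\eqref{eq:local} is in fact false for semisaturated graphs when $r\ge4$
(Remark~\ref{rem:local}). The answer is nevertheless affirmative.

\begin{theorem}\label{thm:spectral}
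Let $r\ge3$ and $n\ge r+1$. Every $n$-vertex $K_{r+1}$-semisaturated graph $G$
satisfies
\[
\rho(G)\ge\rho(S_{n,r})=\frac{r-2+\sqrt{(r-2)^2+4(r-1)(n-r+1)}}{2},
\]
and equality holds only for $G\cong S_{n,r}$.
\end{theorem}

Let $\wk_\ell(G)$ be the number of walks of length $\ell$ in $G$. Then
$\wk_1(G)=2e(G)$, $\wk_2(G)=\sum_vd_G(v)^2$, and
$\wk_\ell(G)^{1/\ell}\to\rho(G)$. Thus the next result interpolates between the
Erd\H{o}s--Hajnal--Moon theorem and Theorem~\ref{thm:spectral}. For saturated
graphs it can also be deduced from \eqref{eq:local}.

\begin{theorem}\label{thm:walks}
Let $r\ge3$, $n\ge r+1$, and $\ell\ge2$. Every $n$-vertex
$K_{r+1}$-semisaturated graph $G$ satisfies $\wk_\ell(G)\ge\wk_\ell(S_{n,r})$,
and equality holds only for $G\cong S_{n,r}$.
\end{theorem}

The second question is how far above $\rho(S_{n,r})$ the other graphs lie. For
fixed $r$, the bound \eqref{eq:CZ} exceeds $\rho(S_{n,r})$ by only $O(n^{-1/2})$.
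We show that the true gap tends to a positive constant, and we find the constant.

\begin{theorem}\label{thm:second}
Fix $r\ge3$ and let $n\to\infty$. The least spectral radius of an $n$-vertex
$K_{r+1}$-saturated graph other than $S_{n,r}$ is $\rho(S_{n,r})+\gamma_r+o(1)$,
where
\[
\gamma_r=2+\min_{0<\sigma<1}
\left(\frac{1-\sigma}{(r-1)\sigma}+\frac{(r-1)\sigma^2}{1-\sigma}\right).
\]
\end{theorem}

For example, $\gamma_3\approx3.28$ and $\gamma_4\approx3.16$. Every graph
obtained by adding edges to $S_{n,r}$ is semisaturated, so in the larger class
these graphs must be set aside.

\begin{theorem}\label{thm:gap}
Fix $r\ge4$ and let $n\to\infty$. The least spectral radius of an $n$-vertex
$K_{r+1}$-semisaturated graph not containing $S_{n,r}$ is
$\rho(S_{n,r})+1+o(1)$. For $r=3$, it lies between $\rho(S_{n,3})+\frac12-o(1)$
and $\rho(S_{n,3})+1+o(1)$.
\end{theorem}

We do not determine the constant in Theorem~\ref{thm:gap} for $r=3$.
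Remark~\ref{rem:moore} ties it to the degree--diameter problem. The proofs also
improve \eqref{eq:CZ} for large $n$.

\begin{corollary}\label{cor:no-universal}
Fix $r\ge3$. Every $n$-vertex $K_{r+1}$-saturated graph $G$ without a universal
vertex satisfies $\rho(G)\ge\rho(S_{n,r})+r-1-o(1)$.
\end{corollary}

The key step is Proposition~\ref{prop:weighted}, which shows that
\eqref{eq:local} holds on average for every weighting of the vertices that does
not drop too quickly along edges. Its starting point is the count of non-edges
inside vertex neighborhoods by which Kim, Kim, Kostochka, and O~\cite{KKKO}
obtained the unweighted average for saturated graphs. We apply Bollob\'as's
set-pair inequality to the common neighborhood of each edge, and find that any
deficit at a vertex is outweighed by a surplus at its neighbors. The passage from
two-walk counts to the spectral radius is as in~\cite{KKOSW,CZ}.

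For Theorems~\ref{thm:second} and~\ref{thm:gap}, we show that a graph with
$\rho(G)=\rho(S_{n,r})+O(1)$ either has $r-1$ almost universal vertices or is
close to a blow-up by cliques of order $r-1$. Describing a sparse saturated graph
by the traces of its neighborhoods on the vertices of large degree is a familiar
device for edge problems; see Alon, Erd\H{o}s, Holzman, and
Krivelevich~\cite{AEHK} and, for semisaturated graphs, He, Lu, Qiu, and
Xu~\cite{HLQX}. Lemma~\ref{lem:sets} is a simple form of it.

\section{Preliminaries}

Graphs are finite and simple. We write $N(v)$, $N[v]$, and $d_v$ for the
neighborhood, closed neighborhood, and degree of $v$, and $\Delta$ for the
maximum degree. The notation $u\sim v$ means that $u$ and $v$ are adjacent. For a
vertex set $I$, let $C(I)$ be the set of common neighbors of $I$, and let $e(I)$
be the number of edges inside $I$. For a vector $z$, put $z(I)=\sum_{v\in I}z_v$.
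The adjacency matrix is $A$, and $\one$ is the all-ones vector. We use the
Perron--Frobenius theorem freely, including the fact that $Az\le\lambda z$ with
$z>0$ implies $\rho\le\lambda$.

From now on $k=r-1\ge2$ and $n\ge k+2$, and \emph{(semi)saturated} means
$K_{k+2}$-(semi)saturated. Put
\[
p(\lambda)=\lambda^2-(k-1)\lambda-k(n-k),\qquad\rho_0=\rho(S_{n,r}).
\]
The number $\rho_0$ is the positive root of $p$, and the other root,
$k-1-\rho_0$, is negative. For fixed $k$ we have
$\rho_0=\sqrt{kn}+\frac{k-1}2+o(1)$.

A graph $G$ is semisaturated if and only if the common neighborhood of every
non-edge contains a $k$-clique. We fix one such clique for each non-edge and call
it the \emph{spine} of that non-edge. A semisaturated graph is connected and has
minimum degree at least $k$. If $d_v=k$, then $N(v)$ is the spine of every
non-edge at $v$, so all $k$ neighbors of $v$ are universal. An $n$-vertex graph
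contains $S_{n,r}$ exactly when it has at least $k$ universal vertices.

\begin{lemma}[Bollob\'as~\cite{Bol}]\label{lem:bollobas}
In a graph on $m\ge j\ge0$ vertices, at most $\binom{m-j}2$ non-edges have a
$j$-clique in their common neighborhood.
\end{lemma}

\begin{proof}
The set-pair inequality of~\cite{Bol} says that a family of pairs $(A_i,B_i)$
with $|A_i|=a$ and $|B_i|=b$, in which $A_i\cap B_{i'}=\varnothing$ if and only if
$i=i'$, has at most $\binom{a+b}a$ members. For a non-edge $f$ with $j$-clique
$I_f$, take $A_f=f$ and $B_f=V\setminus(f\cup I_f)$. The hypothesis holds because
$f$ is the only non-edge inside $f\cup I_f$.
\end{proof}

\begin{lemma}[Hajnal~\cite{Haj}]\label{lem:hajnal}
A $K_{k+2}$-saturated graph without a universal vertex has minimum degree at
least $2k$.
\end{lemma}

\begin{lemma}\label{lem:sets}
Fix $j\ge1$ and let $m\to\infty$. Suppose that sets $S_1,\dots,S_m$ satisfy
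$\sum_i|S_i|=O(m)$, and that $|S_i\cap S_{i'}|=j$ for all but $o(m^2)$ pairs
$(i,i')$. Then some $j$-set is contained in all but $o(m)$ of the $S_i$.
\end{lemma}

\begin{proof}
Let $\sum_i|S_i|\le cm$ and fix $\eta>0$. Call an element \emph{popular} if it
lies in at least $\eta m$ of the sets, and let $S_i'$ be the set of popular
elements of $S_i$. There are at most $c/\eta$ popular elements, and each
$(j+1)$-set is contained in $o(m)$ of the $S_i$. Hence $|S_i'|\le j$ for all but
$o(m)$ indices. At most $c\eta m^2$ ordered pairs of sets share an unpopular
element. So for at least $(1-c\eta-o(1))m^2$ ordered pairs, $S_i'$ and $S_{i'}'$
are the same $j$-set. By averaging, one $j$-set lies in at least
$(1-c\eta-o(1))m$ of the $S_i$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

The last lemma is numerical. Define
\[
\psi(\sigma)=\frac1{k\sigma}+\frac{k\sigma^2}{1-\sigma},\qquad
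\psi^*=\min_{0<\sigma<1}\psi(\sigma),\qquad
\kappa=1+\frac5{2\sqrt k},
\]
so that $\gamma_r=2-\frac1k+\psi^*$.

\begin{lemma}\label{lem:numeric}
For $0\le\beta\le1$ and $0<\sigma<1$,
\[
(1-\beta)\kappa+\frac{\beta^2}{k\sigma}+\frac{k\sigma^2}{1-\sigma}\ge\psi^*.
\]
In particular, $\kappa\ge\psi^*$.
\end{lemma}

\begin{proof}
Let $\tau=2/(k\kappa)$. Since $k\ge2$, we have $\tau<2/5$. If $\sigma\ge\tau$,
then $(1-\beta^2)/(k\sigma)\le(1-\beta)\kappa$, so the left side is at least
$\psi(\sigma)$. If $\sigma<\tau$, then minimizing over real $\beta$ shows that the
left side is at least
\[
f(\sigma)=\kappa-\frac{k\kappa^2\sigma}4+\frac{k\sigma^2}{1-\sigma}.
\]
By the AM--GM inequality,
$k\kappa^3=k+\frac{75}4+\frac{15}2\sqrt k+\frac{125}{8\sqrt k}\ge2+18+21>40$.
Therefore, on $(0,\tau]$,
\[
\frac{f'(\sigma)}k=\frac{\sigma(2-\sigma)}{(1-\sigma)^2}-\frac{\kappa^2}4
\le5\tau-\frac{\kappa^2}4<0 .
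\]
Thus $f(\sigma)\ge f(\tau)=\psi(\tau)$. For the last assertion, take $\beta=0$ and
let $\sigma\to0$.
\end{proof}

\section{Proofs of the main results}

Let $g=p(A)\one$. Its entry
\[
g_v=\sum_{u\sim v}d_u-(k-1)d_v-k(n-k)
\]
is the difference between the two sides of \eqref{eq:local}, and $g=0$ for
$S_{n,r}$. Call a positive vector $z$ \emph{admissible} if
\[
d_xz_u>(k-1)z_x\qquad\text{whenever }u\sim x.
\]

\begin{proposition}\label{prop:weighted}
If $G$ is semisaturated and $z$ is admissible, then $z\tp g\ge0$. If equality
holds, then $G$ contains $S_{n,r}$.
\end{proposition}

\begin{proof}
For a vertex $x$, put $m_x=d_x-k+1\ge1$, and let $F(x)$ be the set of non-edges
whose spine contains $x$. For $u\sim x$, let $t(x,u)$ be the number of members of
$F(x)$ that contain $u$, and put
\[
s(x,u)=m_x-1-t(x,u),\qquad b(xu)=|F(x)\cap F(u)|.
\]
If $t(x,u)>0$, then $N(x)$ contains $u$, at least $t(x,u)$ non-neighbors of $u$,
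and at least $k-1$ neighbors of $u$. Hence $0\le s(x,u)\le m_x-1$ in every case.
Split $s$ into a symmetric part and a nonnegative remainder:
\[
\mu(xu)=\min\{s(x,u),s(u,x)\},\qquad\epsilon(x,u)=s(x,u)-\mu(xu).
\]

The set $N(x)\cap N(u)$ has at most $d_x-1-t(x,u)=s(x,u)+k-1$ vertices, and by
symmetry at most $\mu(xu)+k-1$. Each member of $F(x)\cap F(u)$ lies in this set,
together with the remaining $k-2$ vertices of its spine. So
Lemma~\ref{lem:bollobas} gives
\begin{equation}\label{eq:edge}
b(xu)\le\binom{\mu(xu)+1}2\le\frac{m_x}2\,\mu(xu).
\end{equation}
Write $\Sigma_x=\sum_{u\sim x}\mu(xu)$ and $E_x=\sum_{u\sim x}\epsilon(x,u)$.
Double counting yields
\begin{equation}\label{eq:double}
\sum_{u\sim x}b(xu)=(k-1)|F(x)|,\qquad
2|F(x)|=\sum_{u\sim x}t(x,u)=d_x(m_x-1)-\Sigma_x-E_x.
\end{equation}
Summing \eqref{eq:edge} over $u$ therefore gives
$m_x\Sigma_x\ge(k-1)\bigl(d_x(m_x-1)-\Sigma_x-E_x\bigr)$. As $m_x+k-1=d_x$, this
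says that
\begin{equation}\label{eq:h}
h_x:=\Sigma_x-(k-1)(m_x-1)\ge-\frac{k-1}{d_x}E_x.
\end{equation}

Next, each non-edge at $u$ has $k$ vertices in its spine, so
$\sum_{x\sim u}t(x,u)=k(n-1-d_u)$. Hence
$\sum_{x\sim u}s(x,u)=\sum_{x\sim u}d_x-k(n-1)$, and
\[
g_u=\sum_{x\sim u}s(x,u)-(k-1)(d_u-k)=h_u+\sum_{x\sim u}\epsilon(x,u).
\]
Consequently,
\begin{equation}\label{eq:decisive}
z\tp g=\sum_xz_x\Bigl(h_x+\frac{k-1}{d_x}E_x\Bigr)
+\sum_x\sum_{u\sim x}\epsilon(x,u)\Bigl(z_u-\frac{k-1}{d_x}z_x\Bigr).
\end{equation}
Every term is nonnegative, by \eqref{eq:h} and admissibility.

Suppose that $z\tp g=0$ and that $G$ does not contain $S_{n,r}$. Then no vertex
has degree $k$, so $m_x\ge2$ for all $x$. By \eqref{eq:decisive}, all
$\epsilon(x,u)$ and all $h_x$ vanish. Thus equality holds throughout
\eqref{eq:edge}, so $\mu(xu)\in\{0,m_x-1\}$, and \eqref{eq:double} gives
$|F(x)|=\binom{m_x}2$. Since $\Sigma_x=(k-1)(m_x-1)$, exactly $k-1$ neighbors $u$
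of $x$ have $b(xu)>0$. Hence $x$ lies in exactly one spine $I(x)$, and $F(x)$
consists of all pairs in the $m_x$-set $N(x)\setminus I(x)$. This set is therefore
independent and completely joined to $I(x)$.

Take $u\in N(x)\setminus I(x)$. The spines $I(u)$ and $I(x)$ are distinct, hence
disjoint. So $x\in N(u)\setminus I(u)$, and $x$ is adjacent to all of $I(u)$. The
$k$-clique $I(u)$ now lies in the independent set $N(x)\setminus I(x)$, which is
impossible because $k\ge2$.
\end{proof}

\begin{lemma}\label{lem:admissible}
If $G$ is semisaturated, then its Perron vector and all the vectors $A^j\one$
with $j\ge0$ are admissible.
\end{lemma}

\begin{proof}
The vectors $\one$ and $A\one$ are admissible because all degrees are at least
$k$. Each of the other vectors has the form $z=A^2y$ with $y>0$ and $Ay\ge ky$.
Since $z_x=\sum_{v\sim x}(Ay)_v\le d_x\,y(V)$, it suffices to prove that
$z_u>(k-1)y(V)$ for every $u$.

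If $u$ is universal, then $(A^2)_{uv}=d_v-1\ge k-1$ for $v\ne u$, and
$(A^2)_{uu}>k-1$, as required. Otherwise let $J\subseteq N(u)$ be the union of the
spines of the non-edges at $u$. Every vertex outside $N(u)$, including $u$, has at
least $k$ neighbors in $J$. Every vertex of $J$ has at least $k-1$. Therefore
\[
z_u=\sum_{x\in J}(Ay)_x+\sum_{x\in N(u)\setminus J}(Ay)_x
\ge k\,y(V\setminus N(u))+(k-1)y(J)+k\,y(N(u)\setminus J),
\]
which exceeds $(k-1)y(V)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:spectral} and~\ref{thm:walks}]
If $G$ properly contains $S_{n,r}$, then $\rho(G)>\rho_0$ and
$\wk_\ell(G)>\wk_\ell(S_{n,r})$. So assume that $G$ does not contain $S_{n,r}$.
Let $q$ be its Perron vector. Proposition~\ref{prop:weighted} and
Lemma~\ref{lem:admissible} give
\[
0<q\tp g=p(\rho(G))\,q\tp\one,
\]
and hence $\rho(G)>\rho_0$. Applied to $A^j\one$, they give
\[
\wk_{j+2}(G)>(k-1)\wk_{j+1}(G)+k(n-k)\wk_j(G)\qquad(j\ge0).
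\]
The walk counts of $S_{n,r}$ satisfy this recurrence with equality. Both graphs
have $\wk_0=n$, and Lemma~\ref{lem:bollobas} with $j=k$ shows that
$\wk_1(G)\ge\wk_1(S_{n,r})$. Induction now gives $\wk_\ell(G)>\wk_\ell(S_{n,r})$
for all $\ell\ge2$.
\end{proof}

We turn to the gap. Fix $k$, and write $\rho=\rho(G)$ and $\Gamma=\rho-\rho_0$. A
sequence of semisaturated graphs with $n\to\infty$ is \emph{near-extremal} if
$\Gamma=O(1)$. For such a sequence,
\begin{equation}\label{eq:near}
\rho^2=kn+O(\sqrt n),\qquad \frac{p(\rho)}{2\rho}=\Gamma+o(1).
\end{equation}
To prove an asymptotic lower bound on $\Gamma$, it is enough to verify it on a
subsequence of each near-extremal sequence. We therefore pass to subsequences
freely. All error terms are uniform over the vertices.

\begin{proposition}\label{prop:dichotomy}
Every near-extremal sequence has a subsequence of one of the following two types.
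\begin{enumerate}
\item[\textup{(a)}] The graph $G$ contains $K_{2k}$, and
$\Gamma\ge\frac{k-1}2-o(1)$.
\item[\textup{(b)}] The graph $G$ has a $k$-clique $W$ with $|C(W)|=n-o(n)$, and
all vertices outside $W$ have degree $o(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Scale the Perron vector $q$ so that its least entry is $1$, and put $Q=q(V)$. Then
$d_v\le\rho q_v$ for all $v$. At a vertex $v$ with $q_v=1$ we have
$q(N(v))=\rho$, and $(A^2)_{vu}\ge k$ for all $u\notin N(v)$. Hence
$\rho^2\ge k(Q-\rho)$, which gives $Q=n+O(\sqrt n)$. Define
\begin{equation}\label{eq:phi}
\phi_v=(A^2\one)_v-k(n-d_v)
=(d_v-k)+2e(N(v))+\sum_{u\notin N[v]}\bigl(|N(u)\cap N(v)|-k\bigr).
\end{equation}
All the terms on the right are nonnegative, and
\begin{equation}\label{eq:phisum}
\sum_v\phi_v\le\sum_vq_v\phi_v=(\rho^2+k\rho-kn)Q=O(n^{3/2}).
\end{equation}
Call a pair of vertices \emph{exact} if it is a non-edge whose common
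neighborhood equals its spine. By \eqref{eq:phisum} and $2e(G)\le\rho n$, all but
$O(n^{3/2})$ pairs are exact. We may assume that $\Delta=\Omega(n)$ or
$\Delta=o(n)$.

\smallskip
\emph{Case 1: $\Delta=\Omega(n)$.}
Any vertex $w$ of degree $\Omega(n)$ has $q_w=\Omega(\sqrt n)$. By
\eqref{eq:phisum} it has $\phi_w=O(n)$, and so
\begin{equation}\label{eq:hub}
\sum_{x\sim w}d_x=O(n).
\end{equation}
In particular, some vertex $u$ has bounded degree. We may assume that $d_u$ is
constant and that each neighbor of $u$ has degree $o(n)$ or $\Omega(n)$. Let $V'$
be the union of the neighborhoods of the neighbors of the second kind. Since $G$
has diameter at most two, $|V'|=n-o(n)$. By \eqref{eq:hub},
$\sum_{x\in V'}d_x=O(n)$.

Lemma~\ref{lem:sets}, applied to the sets $N(x)$ with $x\in V'$, yields a $k$-set
$W$ with $|C(W)|=n-o(n)$. Some pair in $C(W)$ is exact, so $W$ is a clique. If
$v\notin W$, then no pair in $N(v)\cap C(W)$ is exact, so $d_v=o(n)$. Thus (b)
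holds.

\smallskip
\emph{Case 2: $\Delta=o(n)$.}
Here
\[
2e(G)=\rho Q-\sum_v(q_v-1)d_v\ge\rho n-O(\Delta\sqrt n)=(1-o(1))\rho n.
\]
Together with $\sum_vd_v^2\le\rho^2n$, this gives $\sum_v(d_v-\rho)^2=o(n^2)$. If
$\eta\to0$ slowly enough, then the set $U=\{v:|d_v-\rho|\le\eta\rho\}$ satisfies
$|U|=n-o(n)$ and $\sum_{v\notin U}d_v^2=o(n^2)$. Call a pair \emph{good} if it is
exact and its spine lies in $U$. All but $o(n^2)$ pairs are good. Let $\theta_v$
be the number of pairs in $N(v)$ that are not good. Each good pair lies in $k$
neighborhoods, while $\sum_v\binom{d_v}2\le(1+o(1))kn^2/2$. Therefore
\begin{equation}\label{eq:bad}
\sum_v\theta_v=o(n^2).
\end{equation}

For $\varepsilon>0$, let $\mathcal I$ be the family of $k$-cliques $I\subseteq U$
with $|C(I)|\ge(1-\varepsilon)\rho$. We claim that, for fixed $\varepsilon$, this
family covers all but $o(n)$ vertices. Suppose instead that $\Omega(n)$ vertices
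are uncovered. By \eqref{eq:phisum} and \eqref{eq:bad}, one of them satisfies
$v\in U$, $\phi_v=O(\sqrt n)$, and $\theta_v=o(n)$. The sets $N(x)\cap N(v)$ with
$x\in N(v)$ have total size $2e(N(v))\le\phi_v=O(d_v)$. The two sets belonging to a
good pair meet in exactly $k-1$ vertices. So Lemma~\ref{lem:sets} gives a $k$-set
$I\ni v$ with $|C(I)|=(1-o(1))\rho$. As $C(I)\subseteq N(v)$ and $\theta_v=o(n)$,
the set $C(I)$ contains a good pair, and the spine of that pair is $I$. Hence
$I\in\mathcal I$, a contradiction.

The claim remains true if $\varepsilon\to0$ slowly enough, as we now assume. If
distinct $I,I'\in\mathcal I$ share a vertex $u$, then $C(I)$ and $C(I')$ both lie
in $N(u)$, so $|C(I)\cap C(I')|\ge\rho/2$. No pair in this intersection is exact,
so $\theta_v=\Omega(n)$ for all $v\in I$. By \eqref{eq:bad}, we may discard every
member of $\mathcal I$ that meets another one and still cover $n-o(n)$ vertices.

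Call an ordered edge $(u,x)$ \emph{full} if $u\in I$ and $x\in C(I)$ for some
$I\in\mathcal I$. At least $(1-o(1))\rho n$ ordered edges are full, out of at most
$\rho n$. So all but $o(\rho n)$ edges are full in both directions. If two members
of $\mathcal I$ are joined by an edge but are not completely joined, then some edge
between them fails to be full in one direction. It follows that
$(1-o(1))\rho n/(2k^2)$ pairs of members of $\mathcal I$ are completely joined.

Each such pair spans a $K_{2k}$, and $k^2(k-1)$ triangles meeting both members.
So $G$ has at least $(1-o(1))(k-1)\rho n/2$ triangles. Each triangle contributes
$6$ to $\sum_v2e(N(v))$. Summing \eqref{eq:phi} over $v$ gives
\[
\rho^2n\ge\sum_vd_v^2\ge kn(n-1)-2(k-1)e(G)+(3-o(1))(k-1)\rho n .
\]
Thus $\rho^2\ge kn+(2k-2-o(1))\rho$, and $\rho\ge\sqrt{kn}+k-1-o(1)$. This
proves (a).
\end{proof}

Consider now a sequence of type (b) in which $G$ does not contain $S_{n,r}$. Put
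\[
G'=G-W,\qquad X=C(W),\qquad Y=V(G')\setminus X\ne\varnothing .
\]
Let $N'(u)$ denote the neighborhood in $G'$. For $y\in Y$, put
$M(y)=W\setminus N(y)$ and $a_y=|M(y)|\ge1$. If $x\in X$ is not adjacent to $y$,
then the spine of $xy$ has at least $a_y$ vertices outside $W$. Hence, for every
$X'\subseteq X$,
\begin{equation}\label{eq:reach}
\sum_{u\in N'(y)}|N(u)\cap X'|\ge a_y\bigl(|X'|-o(n)\bigr).
\end{equation}
For a real vector $\varphi$ on $V(G')$, define
\[
\Phi(\varphi)=\sum_{uu'\in E(G')}\varphi_u\varphi_{u'}
-\frac\rho2\sum_{u\in V(G')}(\varphi_u-1)^2-\frac\rho k\sum_{y\in Y}a_y\varphi_y .
\]
Extend $\varphi$ to a vector $z$ by giving each vertex of $W$ the value $\rho/k$.
Expanding, we find that
\[
0\ge\tfrac12\bigl(z\tp Az-\rho z\tp z\bigr)=\Phi(\varphi)-\frac{\rho}{2k}\,p(\rho).
\]
By \eqref{eq:near}, every $\varphi$ therefore satisfies
\begin{equation}\label{eq:variational}
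\Gamma\ge\frac k{\rho^2}\,\Phi(\varphi)-o(1).
\end{equation}

\begin{lemma}\label{lem:edges}
In this setting,
$\Gamma\ge(1-o(1))\bigl(e(G')/n+|Y|/\rho\bigr)-o(1)$. In particular,
$e(G')=O(n)$ and $|Y|=O(\rho)$.
\end{lemma}

\begin{proof}
Take $\varphi=1+f$, where $f_u=2|N(u)\cap X|/\rho$. Then
$\sum_uf_u|N(u)\cap X|=\frac\rho2\sum_uf_u^2$, so
\[
\Phi(\varphi)\ge e(G')+\sum_{y\in Y}\Bigl(1+\frac{f_y}2\Bigr)f(N'(y))
-\frac\rho k\sum_{y\in Y}a_y(1+f_y).
\]
By \eqref{eq:reach} and \eqref{eq:near}, $f(N'(y))\ge(2-o(1))\rho a_y/k$. Also
$\frac\rho k\sum_ya_yf_y\le\rho f(Y)\le2e(G')$. Hence
$\Phi(\varphi)\ge(1-o(1))\bigl(e(G')+\rho|Y|/k\bigr)$, and
\eqref{eq:variational} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For type (a) we have $\Gamma\ge\frac{k-1}2-o(1)$. For type (b), every vertex of
$X$ is within distance two of a fixed $y\in Y$ in $G'$. So $e(G')\ge|X|$, and
Lemma~\ref{lem:edges} gives $\Gamma\ge1-o(1)$. This proves the lower bounds.

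For the upper bound, let $H$ be a tree on $n-k$ vertices whose root $y$ has
$\lfloor n^{2/3}\rfloor$ children, the other vertices being shared among these
children as evenly as possible. Join $H$ to a $k$-clique $W$, and delete one edge
$wy$ with $w\in W$. A non-edge avoiding $y$ has spine $W$. A non-edge at $y$ has a
spine consisting of $W\setminus\{w\}$ and a child of $y$. The resulting graph is
thus semisaturated, and it has only $k-1$ universal vertices.

Its spectral radius is at most $\lambda=\rho(K_k\vee H)$, and $\lambda\ge\rho_0$.
Since $H$ is a union of two star forests, $\rho(H)=O(n^{1/3})$. Scale the Perron
vector of $K_k\vee H$ to equal $\lambda/k$ on $W$. On $H$ it then equals
$\sum_{j\ge0}\lambda^{-j}A(H)^j\one$, and the eigenvalue equation on $W$ becomes
\[
\lambda(\lambda-k+1)=k\sum_{j\ge0}\wk_j(H)\lambda^{-j};
\]
compare~\cite{Zh}. Here $\wk_0(H)=n-k$, $\wk_1(H)<2n$, $\wk_2(H)=O(n^{4/3})$, and
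$\wk_j(H)\le\rho(H)^{j-2}\wk_2(H)$ for $j\ge2$. Hence
\[
(\lambda-\rho_0)(\lambda+\rho_0-k+1)=p(\lambda)\le\frac{2kn}{\lambda}+O(n^{1/3}),
\]
which gives $\lambda\le\rho_0+1+o(1)$.
\end{proof}

A saturated graph other than $S_{n,r}$ does not contain $S_{n,r}$. It contains no
$K_{2k}$ either, because $2k\ge k+2$. So only type (b) occurs for saturated
graphs, and the set $X$ is independent.

\begin{proposition}\label{prop:saturated}
For a type \textup{(b)} sequence of saturated graphs other than $S_{n,r}$, we have
$\Gamma\ge\gamma_r-o(1)$.
\end{proposition}

\begin{proof}
We may assume that $\Gamma$ converges to a limit $\Gamma_\infty$. For $x\in X$,
write $N(x)=W\cup L(x)$ with $L(x)\subseteq Y$. The set $L(x)$ \emph{dominates}
$Y$: every $y\in Y\setminus L(x)$ has a neighbor in $L(x)$, since the spine of $xy$
is not $W$.

\smallskip
\emph{Step 1: vertices with at most two neighbors in $Y$.}
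Let $Y_0$ consist of those $y\in Y$ that are adjacent to all but at most two of the
other vertices $y'$ with $M(y')=M(y)$. Among the vertices of $Y_0$ with a given set
$M(y)$, a greedily chosen clique contains at least one third. So $|Y_0|=O(1)$, and
the set $X_0$ of vertices of $X$ with no neighbor in $Y_0$ has size $n-o(n)$. Let
\[
P=\{x\in X_0:|L(x)|\le2\}.
\]

Take $x\in P$ and $t\in L(x)$. Since $t\notin Y_0$, some $y\in Y\setminus L(x)$
with $M(y)=M(t)$ is not adjacent to $t$. The spine of $xy$ avoids $t$ and is not
$W$. Hence $L(x)=\{t,t^*\}$, and this spine is $(W\setminus\{w\})\cup\{t^*\}$ for
some $w\in W$. It follows that $M(t)=M(y)=M(t^*)=\{w\}$. As $G$ is $K_{k+2}$-free,
$t$ and $t^*$ are nonadjacent. For any other $y'\in Y$, the spine of $xy'$ must
then consist of $W\setminus\{w\}$ and one of $t,t^*$.

Thus, if $P\ne\varnothing$, then $a_y=1$ for all $y\in Y$, the vertices of
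$W\setminus\{w\}$ are universal, and $G[X\cup Y]$ is triangle-free. Moreover,
distinct pairs $L(x)$ with $x\in P$ are disjoint. Indeed, if $\{t,t'\}$ and
$\{t,t''\}$ are two of them, then $t'\sim t''$ by domination. A third non-neighbor
of $t$ in $Y$, which exists as $t\notin Y_0$, is adjacent to both $t'$ and $t''$.
This gives a triangle.

We may assume that $|P|/n\to\beta$. If $\beta=0$, put $R=X_0\setminus P$, and then
redefine $P=\varnothing$ and put $T=\varnothing$.

If $\beta>0$, let $T$ be the union of the pairs $L(x)$ with $x\in P$, and write
$|T|=2s$. Then $s\to\infty$, because the vertices of $T$ have degree $o(n)$. By
domination,
\begin{equation}\label{eq:T}
|N(y)\cap T|\ge s-1\qquad(y\in Y).
\end{equation}
Suppose that $x\in X_0\setminus P$ is adjacent to a vertex $t\in T$, whose partner
is $t^*$. The set $L(x)$ is independent and has at least three vertices, while
$\{t,t^*\}$ dominates $Y$. So $t^*\notin L(x)$ and
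$L(x)\setminus\{t\}\subseteq N(t^*)$. Any vertex $u\in Y\setminus\{t,t^*\}$ that is
not adjacent to $t$ is adjacent to $t^*$. It then has no neighbor in $L(x)$, so it
belongs to $L(x)$. Applying \eqref{eq:T} to a neighbor of $t$ in $T$ shows that
there are at least $s-3$ such vertices $u$. Since $e(G')=O(n)$, there are only
$o(n)$ such vertices $x$. Let $R$ be the set of vertices of $X_0\setminus P$ with
no neighbor in $T$.

In both cases $|R|=(1-\beta)n+o(n)$, and every vertex of $R$ has at least three
neighbors in $Z=Y\setminus T$.

\smallskip
\emph{Step 2: a test vector.}
For a function $f$ on $Y$ and a set $J\subseteq Y$, let $f_J$ agree with $f$ on $J$
and vanish elsewhere. Write
\[
\av f_J=\frac{f(J)}\rho,\qquad\av f=\av f_Y,\qquad
(Bf)_y=\frac{f(N(y)\cap Y)}\rho .
\]
Put $\alpha_y=a_y/k$ and $\delta_y=|N(y)\cap(P\cup R)|/\rho$. By
Lemma~\ref{lem:edges}, both $\av1$ and $\av\delta$ are bounded. From
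\eqref{eq:near}, \eqref{eq:reach}, and Step 1 we obtain
\begin{equation}\label{eq:facts}
\begin{aligned}
B\delta&\ge\alpha-o(1),&\qquad B\delta_Z&\ge(1-\beta)\alpha-o(1),\\
\av\delta_T&=2\beta/k+o(1),&\av\delta_Z&\ge3(1-\beta)/k-o(1).
\end{aligned}
\end{equation}
Let $\chi\ge0$ be a function on $Y$ with $\av\chi=O(1)$. Apply
\eqref{eq:variational} with $\varphi=1$ on $X$ and $\varphi=\delta+\chi$ on $Y$.
Since $B$ is symmetric, the first bound in \eqref{eq:facts} gives
\begin{equation}\label{eq:chi}
\begin{aligned}
\frac\Gamma k
&\ge\av{\varphi\delta-\tfrac12(\varphi-1)^2-\alpha\varphi+\tfrac12\varphi B\varphi}-o(1)\\
&\ge\av{\bigl(1-\tfrac\alpha2\bigr)\delta+\tfrac12\delta^2-\tfrac12(\chi-1)^2
+\tfrac12\chi B\chi}-o(1).
\end{aligned}
\end{equation}
The choice $\chi=1$ shows that $\av{\delta^2}=O(1)$.

If $\beta>0$, we may assume that $s/\rho\to\sigma<\infty$. The Cauchy--Schwarz
inequality then shows that $\sigma>0$ and
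\begin{equation}\label{eq:CS}
\tfrac12\av{\delta^2}_T\ge\frac{\beta^2}{k^2\sigma}-o(1).
\end{equation}
In this case fix a constant $\nu\ge\beta/(2k)$ and put $\chi=\nu/\sigma$ on $T$. By
\eqref{eq:T}, $B\chi_T\ge\nu-o(1)$. If $\beta=0$, put $\nu=0$. In both cases put
$\chi=1+\delta/2$ on $Z$. Recall that $\alpha=1/k$ when $\beta>0$. So
\eqref{eq:facts} gives $B\chi_T+\frac12B\delta_Z\ge\frac\alpha2-o(1)$ in both
cases, and
\[
\begin{aligned}
\tfrac12\av{\chi B\chi}
&\ge\tfrac12\av{\chi B\chi_T}_T
+\av{\bigl(1+\tfrac\delta4\bigr)\bigl(B\chi_T+\tfrac12B\delta_Z\bigr)}_Z\\
&\ge\nu^2+\av{\bigl(1+\tfrac\delta4\bigr)\tfrac\alpha2}_Z-o(1).
\end{aligned}
\]
After this is substituted into \eqref{eq:chi}, each vertex of $Z$ contributes
\[
\Bigl(1-\frac{3\alpha}8\Bigr)\delta+\frac38\delta^2+\frac\alpha2
\ge c(\alpha)\,\delta,\qquad
\text{where }c(\alpha)=1-\frac{3\alpha}8+\frac{\sqrt{3\alpha}}2 .
\]
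The function $c$ increases on $[0,1]$. Hence, as $k\ge2$,
\[
3c(\alpha)\ge3c(1/k)=3-\frac9{8k}+\frac{3\sqrt3}{2\sqrt k}\ge2-\frac1k+\kappa .
\]
Combining this with \eqref{eq:facts} and \eqref{eq:CS}, and passing to the limit,
we obtain
\begin{equation}\label{eq:limit}
\Gamma_\infty\ge2-\frac1k+(1-\beta)\kappa+\Theta .
\end{equation}
Here $\Theta=0$ if $\beta=0$, and otherwise
\[
\Theta=\Theta(\sigma,\nu)=\frac{\beta^2}{k\sigma}+k\nu^2-\frac{k(\nu-\sigma)^2}\sigma
=\frac{\beta^2-k^2\nu^2}{k\sigma}+k\nu^2+2k\nu-k\sigma .
\]

\smallskip
\emph{Step 3: optimization.}
If $\beta=0$, then $\Gamma_\infty\ge\gamma_r$ because $\kappa\ge\psi^*$. Let
$\beta>0$. Then $\sigma<1$, since otherwise $\Theta\to\infty$ as $\nu\to\infty$.
For every $\tau\in(0,1)$ we have
\[
\Theta\Bigl(\tau,\frac\tau{1-\tau}\Bigr)=\frac{\beta^2}{k\tau}+\frac{k\tau^2}{1-\tau}.
\]
If $\sigma/(1-\sigma)\ge\beta/(2k)$, take $\nu=\sigma/(1-\sigma)$ and
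$\tau=\sigma$. Otherwise take $\nu=\beta/(2k)$ and $\tau=\nu/(1+\nu)>\sigma$. For
this $\nu$, the function $\Theta$ decreases in its first argument. In either case
$\Theta(\sigma,\nu)\ge\Theta(\tau,\tau/(1-\tau))$. Now \eqref{eq:limit} and
Lemma~\ref{lem:numeric} give $\Gamma_\infty\ge2-\frac1k+\psi^*=\gamma_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
The lower bound follows from Propositions~\ref{prop:dichotomy}
and~\ref{prop:saturated}. For the upper bound, let $\sigma$ minimize $\psi$, and
put $s=\lfloor\sigma\sqrt{kn}\rfloor$. Form a graph $G_0$ from a vertex $w$, a set
$Y=\{y_1,y_1',\dots,y_s,y_s'\}$, and a set $X$ of size $n-k-2s$ divided into
parts $X_1,\dots,X_s$ as equal as possible. Join $w$, $y_i$, and $y_i'$ to all of
$X_i$, and join $y_i$ to $y_j'$ whenever $i\ne j$. With three parts, this would be
the Petersen graph with some vertices duplicated, a type of graph familiar from
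saturation with prescribed minimum degree~\cite{DH}. For large $n$, the graph $G_0$
is triangle-free and has diameter two. So $G=K_{k-1}\vee G_0$ is saturated, and it
is not $S_{n,r}$. Let $W$ be its set of $k-1$ universal vertices together with $w$.

Put
\[
\xi_0=\frac{1+(k-1)\sigma}{k\sigma(1-\sigma)},\qquad\text{so that}\qquad
\xi_0\bigl(1+(k-1)\sigma\bigr)-k\sigma=\gamma_r .
\]
Given $\varepsilon>0$, fix $\xi>\xi_0$ with
$\xi(1+(k-1)\sigma)-k\sigma<\gamma_r+\varepsilon$, and let
$\lambda=\rho_0+\gamma_r+\varepsilon$. Define a positive vector $z$ by $z=1$ on
$X$, $z=\xi$ on $Y$, and
\[
z_w=\frac{h+|X|}{\lambda+1},\qquad
z_u=\frac{h+|X|+2s\xi}{\lambda+1}\quad(u\in W\setminus\{w\}),\qquad
h=\frac{k|X|+2(k-1)s\xi}{\lambda-k+1}.
\]
Then $z(W)=h=(1+o(1))\lambda$, and $Az=\lambda z$ on $W$. For $y\in Y$,
\[
\frac{(Az)_y}\lambda=1-\frac1k+\frac1{k\sigma}+\sigma\xi+o(1)
=(1-\sigma)\xi_0+\sigma\xi+o(1)<\xi
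\]
when $n$ is large. For $x\in X$ we have $(Az)_x=h+2\xi$. This is at most $\lambda$
if and only if
\[
p(\lambda)\ge2\xi(\lambda-k+1)+2(k-1)s\xi-2ks .
\]
After division by $2\lambda$, the left side tends to $\gamma_r+\varepsilon$ and the
right side tends to $\xi(1+(k-1)\sigma)-k\sigma$. So $Az\le\lambda z$ for large
$n$, and $\rho(G)\le\rho_0+\gamma_r+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:no-universal}]
It suffices to treat a sequence of type (b). The set $X$ is independent, so by
Lemma~\ref{lem:hajnal} each of its vertices has at least $k$ neighbors in $Y$. Thus
$e(G')\ge k|X|$, and Lemma~\ref{lem:edges} gives $\Gamma\ge k-o(1)$.
\end{proof}

\begin{remark}\label{rem:local}
Averaging is necessary in Proposition~\ref{prop:weighted}. Let $n\ge2k+2$. Take a
vertex $v$, two $k$-cliques $I$ and $J$, and an independent set $Z$ of size
$n-2k-1$. Join $\{v\}\cup J$ completely to $I\cup Z$. Non-edges at $v$ have spine
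$I$, and all other non-edges have spine $J$. So the graph is semisaturated, but
\[
g_v=2k^2+(k+1)|Z|-(k-1)(k+|Z|)-k(k+1+|Z|)=-(k-2)|Z|.
\]
Hence \eqref{eq:local} fails for every $r\ge4$.
\end{remark}

\begin{remark}\label{rem:moore}
Suppose that, for infinitely many $d$, some graph of diameter two and maximum
degree $d$ has $d^2-o(d)$ vertices. Replace each vertex by an edge and each edge by
a $K_{2,2}$. The result is $K_4$-semisaturated, has no universal vertex, and has
spectral radius at most $2d+1=\rho(S_{n,3})+\frac12+o(1)$. So any improvement of the
constant $\frac12$ in Theorem~\ref{thm:gap} would exclude such graphs. To our
knowledge, their existence is an open problem.
\end{remark}

\end{document}
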